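\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title[A short proof of nonlocal Harnack-type inequalities]{A short proof of Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the intrinsic Harnack inequalities of Savchenko, Skrypnik and Yevgenieva for equations modelled on
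\[
(u^q)_t+\operatorname{P.V.}\int_{\R^N}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\,dy=0,
\qquad s\in(0,1),\quad 0<q\le p-1.
\]
The upper and the lower bounds both come from a single growth lemma, whose proof uses an ordinary differential inequality in place of the Sobolev embedding.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subset\R^N$ be a bounded domain, $\Omega_T:=\Omega\times(0,T)$, $p>1$ and $s\in(0,1)$. We study the equation
\begin{equation}\label{eq}
(u^q)_t+\mathcal Lu=0\quad\text{in }\Omega_T,\qquad 0<q\le p-1,
\end{equation}
with
\begin{equation}\label{op}
\mathcal Lu(x,t)=\operatorname{P.V.}\int_{\R^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy .
\end{equation}
The kernel is only assumed to be measurable and to satisfy, almost everywhere,
\begin{equation}\label{ker}
\frac{K_1}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{K_2}{|x-y|^{N+sp}},\qquad 0<K_1\le K_2 .
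\end{equation}
Solutions are nonnegative in $\Omega_T$ and may change sign outside it. By the \emph{data} we mean $N,s,p,q,K_1,K_2$. The letter $\gamma$ stands for various positive constants determined by the data. Weak solutions are defined in Section~\ref{sec:aux}. With $u_\pm:=\max\{\pm u,0\}$, put
\[
\I^\pm_\rho(\bar x;t_1,t_2):=\int_{t_1}^{t_2}\int_{\R^N}\frac{u_\pm^{p-1}(x,t)}{(\rho+|x-\bar x|)^{N+sp}}\,dx\,dt .
\]

\begin{theorem}\label{th}
There are constants $C_*\in(0,1)$ and $C_1,C_2,C_3>1$, determined by the data, with the following property. Let $u$ be a local weak solution to \eqref{eq}--\eqref{ker} that is continuous and nonnegative in $\Omega_T$. Let $u(x_0,t_0)>0$, $\rho>0$ and $\theta:=u(x_0,t_0)^{q-p+1}\rho^{sp}$. Assume that
\[
B_{16\rho}(x_0)\times(t_0-4C_*\theta,\,t_0+4C_*\theta)\subset\Omega_T
\]
and
\begin{equation}\label{tail}
\bigg(\int_{t_0-4C_*\theta}^{t_0+4C_*\theta}\int_{\R^N\setminus B_\rho(x_0)}\frac{u_-^{p-1}(x,t)}{|x-x_0|^{N+sp}}\,dx\,dt\bigg)^{\frac1q}\le\frac{u(x_0,t_0)}{C_1}.
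\end{equation}
Then
\begin{equation}\label{H1}
\frac1{C_2}\,\sup_{B_\rho(x_0)\times[t_0-C_*\theta,\,t_0]}u\le u(x_0,t_0)\le C_2\inf_{B_\rho(x_0)\times[t_0,\,t_0+C_*\theta]}u
\end{equation}
and
\begin{equation}\label{H2}
\frac1{C_3}\Big[\I^+_\rho(x_0;t_0-C_*\theta,t_0)\Big]^{\frac1q}\le u(x_0,t_0)\le C_3\Big[\I^+_\rho\big(x_0;t_0-\tfrac14C_*\theta,t_0\big)\Big]^{\frac1q}.
\end{equation}
\end{theorem}

This contains the main result of Savchenko, Skrypnik and Yevgenieva \cite[Theorem~1.1]{SSY}. There $q<p-1$ and $sp<N$, the supremum and infimum in \eqref{H1} are taken at the times $t_0\mp C_*\theta$ only, and the first integral in \eqref{H2} stops at $t_0-\frac12C_*\theta$. The removal of the time gap and the case $q=p-1$ are due to Cassanello, De Filippis and Stanko \cite{CDS}. Our contribution is the proof.

We derive the theorem from two one-sided estimates. The first is of weak Harnack type.

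\begin{proposition}\label{pr:low}
There are $\delta\in(0,1)$ and $\bar C_1>1$, determined by the data, with the following property. Let $u$ be a local weak super-solution that is continuous and nonnegative in $\Omega_T$. Let $k,\rho>0$, $0<t_2-t_1\le\delta k^{q-p+1}\rho^{sp}$ and $\overline B_{4\rho}(\bar x)\times[t_1,t_2]\subset\Omega_T$. If
\[
\I^+_\rho(\bar x;t_1,t_2)\ge\bar C_1k^q\qquad\text{and}\qquad \I^-_\rho(\bar x;t_1,t_2)\le k^q/\bar C_1,
\]
then $u^q(\cdot,t_2)\ge\frac12k^q$ in $B_\rho(\bar x)$.
\end{proposition}

The second bounds a sub-solution from above.

\begin{proposition}\label{pr:up}
There is $\bar C_2>1$, determined by the data, with the following property. Let $u$ be a local weak sub-solution that is continuous and nonnegative in $\Omega_T$. Let $u(\bar x,\bar t)\ge k>0$, $\rho>0$, $\theta:=k^{q-p+1}\rho^{sp}$ and $\overline B_\rho(\bar x)\times[\bar t-\theta,\bar t]\subset\Omega_T$. Then
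\[
u^q(\bar x,\bar t)\le\bar C_2\,\I^+_\rho(\bar x;\bar t-\theta,\bar t).
\]
\end{proposition}

\begin{remark}
Continuity is a hypothesis of \cite[Theorem~1.1]{SSY}, and we use it freely. The two auxiliary propositions of that paper are stated without it, and we do not reprove them in that generality.
\end{remark}

\subsection{Novelty and significance}

For local equations, Harnack's inequality in the case $q=p-1$ goes back to Trudinger \cite{Tru}. The intrinsic theory for $q=1$ is presented in \cite{DGV}, and the slow-diffusion range $q<p-1$ is treated in \cite{BHSS}. For linear nonlocal equations with measurable kernels and time-integrated tails, the inequality was proved by Kassmann and Weidner \cite{KW}. Prasad \cite{Pra} and Liao \cite{Lia26} treated $q=1$, $p>2$, and Ciani and Nakamura \cite{CN} treated $q=p-1$.

We know of two proofs in the range $0<q<p-1$. In \cite{SSY} the lower bound comes from a measure shrinking lemma and De Giorgi-type lemmas. The upper bound needs a further De Giorgi iteration followed by interpolation, and the backward inequality is referred to an argument in \cite{DGV}. The proof in \cite{CDS} is the closest to ours. It obtains the lower bound from one De Giorgi iteration with rising levels \cite[Lemma~3.2]{CDS}, an approach its authors trace to \cite{Lia26}. For the upper bound it still relies on the separate supremum estimate of \cite{SSY}. Both proofs use the parabolic fractional Sobolev embedding.

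Our argument is shorter for two reasons.
\begin{enumerate}
\item \emph{The upper bound needs no iteration of its own.} A super-solution is pushed up by the places where it is large, and a sub-solution is pulled down by the places where it is small. Lemma~\ref{lem:growth} covers both effects with one proof. The moving level starts from a bound that is already known, so the initial energy vanishes and no cutoff in time is needed.
\item \emph{The Sobolev embedding is not needed.} We discard the Gagliardo seminorm and keep only the interaction between points on opposite sides of the level. If the level set has measure at most $m$, this interaction damps the energy at a rate of order $m^{-sp/N}$. This supplies the gain needed for the iteration.
\end{enumerate}
No result from the literature is used as a black box, but several ideas are borrowed. Levels that move in time to absorb the tail come from \cite{KW,Lia24}. Barriers driven by favourable nonlocal interactions appear in Silvestre's work \cite{Sil} on equations in non-divergence form, and in \cite{Pra,CDS}. In particular, Proposition~\ref{pr:low} is essentially \cite[Lemma~3.2]{CDS}. The interaction term was exploited in \cite{CCV,Coz}. The elementary inequality \eqref{set} is the starting point of the proof of the fractional Sobolev inequality by Savin and Valdinoci; see \cite[Lemma~6.1]{DPV}. We handle the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}. The choice of a maximum point in Section~\ref{sec:up} is the classical device of Krylov and Safonov, and a discrete version of it serves the same purpose in \cite{Pra}.

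\subsection{Structure of the paper}

Section~\ref{sec:aux} contains the definitions and the energy estimate, and Section~\ref{sec:growth} the growth lemma. From it we deduce Proposition~\ref{pr:low} in Section~\ref{sec:low} and Proposition~\ref{pr:up} in Section~\ref{sec:up}. Theorem~\ref{th} is proved in Section~\ref{sec:main}.

\section{Auxiliary Propositions}\label{sec:aux}

\subsection{Definitions and Notations}

We write $B_r:=B_r(0)$, and $a\asymp b$ means $b/\gamma\le a\le\gamma b$. When $\pm$ or $\mp$ occurs in a statement about sub(super)-solutions, the upper sign goes with sub-solutions and the lower sign with super-solutions.

\subsubsection{Function Spaces}
The space $W^{s,p}(G)$ consists of all $\psi\in L^p(G)$ with
\[
[\psi]_G^p:=\int_G\int_G\frac{|\psi(x)-\psi(y)|^p}{|x-y|^{N+sp}}\,dx\,dy<\infty .
\]
The elements of $W^{s,p}(\R^N)$ that vanish outside a set $E$ form $W^{s,p}_0(E)$. We put
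\[
\E_t(f,\psi):=\int_{\R^N}\int_{\R^N}K(x,y,t)\,|f(x)-f(y)|^{p-2}(f(x)-f(y))(\psi(x)-\psi(y))\,dx\,dy
\]
and
\[
F^\pm(t):=\int_{\R^N}\frac{u_\pm^{p-1}(y,t)}{(1+|y|)^{N+sp}}\,dy,
\qquad\text{so that}\qquad \I_1^\pm(0;t_1,t_2)=\int_{t_1}^{t_2}F^\pm\,dt .
\]

\subsubsection{Notion of Weak Solution}
We use the same notion as \cite{SSY}.

\begin{definition}
Let $u:\R^N\times(0,T)\to\R$ be measurable and nonnegative in $\Omega_T$, with
\[
u\in C_{loc}(0,T;L^{q+1}_{loc}(\Omega))\cap L^p_{loc}(0,T;W^{s,p}_{loc}(\Omega)),\qquad F^++F^-\in L^1_{loc}(0,T).
\]
We call $u$ a local weak sub(super)-solution if
\begin{equation}\label{weak}
\pm\bigg(\int_Eu^q\psi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_Eu^q\psi_t\,dx\,dt+\int_{t_1}^{t_2}\E_t(u(t),\psi(t))\,dt\bigg)\le0
\end{equation}
whenever $E\subset\Omega$ is compact, $[t_1,t_2]\subset(0,T)$, and
$0\le\psi\in W^{1,q+1}_{loc}(0,T;L^{q+1}(E))\cap L^p_{loc}(0,T;W_0^{s,p}(E))$.
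It is a local weak solution if \eqref{weak} holds with both signs.
\end{definition}

\subsubsection{Scaling}
Let $k,\rho>0$ and $\theta=k^{q-p+1}\rho^{sp}$. If $u$ is a sub(super)-solution, so is
\begin{equation}\label{scale}
\tilde u(x,t):=k^{-1}u(\bar x+\rho x,\bar t+\theta t),
\end{equation}
for the kernel $\rho^{N+sp}K(\bar x+\rho x,\bar x+\rho y,\bar t+\theta t)$, which again satisfies \eqref{ker}. The quantity $\I^\pm_1(0;a,b)$ formed with $\tilde u$ equals $k^{-q}\I_\rho^\pm(\bar x;\bar t+\theta a,\bar t+\theta b)$ formed with $u$. Also, if $|x|\le1$ and $0<r\le1$, then $1+|y|\le\frac2r(r+|y-x|)$ for all $y$, and so
\begin{equation}\label{centre}
\I_r^+(x;t_1,t_2)\le(2/r)^{N+sp}\,\I_1^+(0;t_1,t_2).
\end{equation}

\subsection{Algebraic Lemma}

Set $\Phi(z):=z_+^{1/q}$ and $\kappa:=\max\{1,1/q\}$.

\begin{lemma}
The following inequalities hold:
\begin{align}
|\Phi(a)-\Phi(b)|&\ge|a-b|^\kappa/\gamma, && a,b\in[0,3],\label{a1}\\
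|\Phi(a)-\Phi(b)|&\asymp\Phi'(b)\,|a-b|, && b>0,\ 0\le a\le2b,\label{a2}\\
(a-b)^{p-1}(a\xi_1^p-b\xi_2^p)&\ge-(pa\,|\xi_1-\xi_2|)^p, && a>b>0,\ \xi_1,\xi_2\ge0.\label{a3}
\end{align}
Moreover, if $x\in\R^N$, $m>0$ and $A\subset\R^N$ has measure $|A|\le m$, then
\begin{equation}\label{set}
\int_{\R^N\setminus A}\frac{dy}{|x-y|^{N+sp}}\ge\frac1\gamma\,m^{-sp/N}.
\end{equation}
\end{lemma}

\begin{proof}
For $q\le1$, \eqref{a1} follows from the superadditivity of $\Phi$ on $[0,\infty)$. For $q>1$ it follows from $\Phi'\ge\Phi'(3)$ on $(0,3]$. By homogeneity, \eqref{a2} reduces to $|z^{1/q}-1|\asymp|z-1|$ on $[0,2]$, which is clear. Convexity gives
\[
a\xi_1^p-b\xi_2^p=(a-b)\xi_2^p+a(\xi_1^p-\xi_2^p)\ge(a-b)\xi_2^p-pa\,\xi_2^{p-1}|\xi_1-\xi_2|.
\]
So the left side of \eqref{a3} is at least $X^p-X^{p-1}Z\ge-Z^p$, where $X=(a-b)\xi_2$ and $Z=pa|\xi_1-\xi_2|$. For \eqref{set}, choose $r$ with $|B_r|=2m$. Then $|B_r(x)\setminus A|\ge m$, and the integral is at least $m\,r^{-N-sp}$.
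\end{proof}

\subsection{Energy Estimate}

In this subsection and in Section~\ref{sec:growth}, $u$ is a sub(super)-solution that is continuous and nonnegative in an open cylinder containing $\mathcal Q:=\overline B_4\times[0,\tau]$. We write $w:=u^q$ there, and we assume that
\begin{equation}\label{start}
\pm(w-1)\le1\quad\text{in }\mathcal Q .
\end{equation}
For a sub-solution this says $w\le2$. For a super-solution it holds automatically.

Let $\lambda:[0,\tau]\to[0,\frac32]$ be absolutely continuous, with $\lambda'=P-R$ for some nonnegative $P,R\in L^1(0,\tau)$. Let $0<\eta<1$, and let $\zeta:\R^N\to[0,1]$ be $\eta^{-1}$-Lipschitz and vanish outside $B_2$. Define
\[
\ell:=1\pm\lambda,\qquad v:=\pm(u-\Phi(\ell)),\qquad \varphi:=v_+\zeta^p,
\]
\[
g(w,\ell):=\pm\int_\ell^w(\Phi(z)-\Phi(\ell))_\pm\,dz,\qquad Y(t):=\int_{B_2}g(w(x,t),\ell(t))\,\zeta^p(x)\,dx .
\]
The function $Y$ is continuous and nonnegative. In $\mathcal Q$, we have $v>0$ exactly where $\pm(w-\ell)>0$. At such points, \eqref{start} gives
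\begin{equation}\label{range}
\ell>0,\qquad 0\le w\le2\ell,\qquad |w-\ell|\le1,\qquad v\le\gamma .
\end{equation}
In particular $g(w,\ell)\le|w-\ell|\,v_+\le v_+$, so
\begin{equation}\label{Yphi}
Y(t)\le\int_{B_2}\varphi(x,t)\,dx\le\gamma\,|\{\varphi(\cdot,t)>0\}| .
\end{equation}

\begin{lemma}\label{lem:energy}
There is $\gamma_0>1$, determined by the data, such that for $0\le t_1<t_2\le\tau$,
\begin{equation}\label{energy}
\begin{aligned}
Y(t_2)-Y(t_1)&+2K_1\int_{t_1}^{t_2}\!\!\int_{B_2}\varphi(x,t)\int_{\R^N}\frac{v_-^{p-1}(y,t)}{|x-y|^{N+sp}}\,dy\,dx\,dt\\
&\le\int_{t_1}^{t_2}\!\!\int_{B_2}\Big(\gamma_0F^\pm+\gamma_0R-\frac P{\gamma_0}\Big)\varphi\,dx\,dt+\frac\gamma{\eta^p}\int_{t_1}^{t_2}|\{\varphi(\cdot,t)>0\}|\,dt .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the time derivative.} For $w\ge0$ and $\ell$ in the range considered, $g$ is convex in $w$ and of class $C^1$, with
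\[
g_w=\pm(\Phi(w)-\Phi(\ell))_\pm,\qquad g_\ell=\mp\Phi'(\ell)(w-\ell)_\pm .
\]
The case $\ell\le0$ occurs only for the lower sign, and then $g=g_\ell=0$. The derivative $g_\ell$ is continuous at $\ell=0$ because $|g_\ell|\le\ell_+^{1/q}/q$ for that sign.

The function $\varphi$ is continuous and belongs to $L^p(0,\tau;W_0^{s,p}(\overline B_2))$. Let $0<h<t_1$. For almost every $t\in(t_1,t_2)$ we may use $\varphi(\cdot,t)$ as a time-independent test function in \eqref{weak} on $[t-h,t]$. By convexity,
\[
\big[g(w(t),\ell(t))-g(w(t-h),\ell(t))\big]\zeta^p\le\pm\big(w(t)-w(t-h)\big)\varphi(t).
\]
Therefore
\[
Y(t)-Y(t-h)\le\int_{t-h}^t\Big[\mp\E_{t'}(u(t'),\varphi(t))+\ell'(t')\int_{B_2}g_\ell(w(t-h),\ell(t'))\,\zeta^p\,dx\Big]dt' .
\]
Divide by $h$, integrate over $t\in(t_1,t_2)$, and let $h\to0$. The left side and the term with $g_\ell$ converge by uniform continuity, since $\ell'\in L^1$. The remaining term equals
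\[
\mp\int_0^\tau\E_{t'}(u(t'),\varphi_h(t'))\,dt',\qquad \varphi_h(t'):=\frac1h\int_{t'}^{t'+h}\mathbf 1_{(t_1,t_2)}(t)\,\varphi(t)\,dt .
\]
These averages are uniformly bounded, and they converge to $\mathbf 1_{(t_1,t_2)}\varphi$ in $L^p(0,\tau;W^{s,p}(\R^N))$ and pointwise for $t'\ne t_1,t_2$. For $\psi\in W_0^{s,p}(\overline B_2)$ we have
\[
|\E_t(u(t),\psi)|\le K_2[u(t)]_{B_4}^{p-1}[\psi]_{B_4}+\gamma\Big(\max_{\mathcal Q}u^{p-1}+F^+(t)+F^-(t)\Big)\|\psi\|_{L^1}.
\]
So this term converges too, by H\"older's inequality and dominated convergence. As $\pm\E_t(u,\varphi)=\E_t(v,\varphi)$, we obtain
\begin{equation}\label{time}
Y(t_2)-Y(t_1)+\int_{t_1}^{t_2}\E_t(v,\varphi)\,dt\le\int_{t_1}^{t_2}\!\!\int_{B_2}(R-P)\,\Phi'(\ell)(w-\ell)_\pm\,\zeta^p\,dx\,dt .
\end{equation}
By continuity this also holds for $t_1=0$. By \eqref{a2} and \eqref{range}, $\Phi'(\ell)(w-\ell)_\pm\asymp v_+$. Hence the last integrand is at most $(\gamma_0R-P/\gamma_0)\varphi$ for large $\gamma_0$.

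\emph{Step 2: the diffusion term.} Fix $t$ and omit it from the notation. By the symmetry of $K$,
\[
\E_t(v,\varphi)=2\iint_{\{v(x)>v(y)\}}K\,(v(x)-v(y))^{p-1}(\varphi(x)-\varphi(y))\,dx\,dy .
\]
Where $v(y)\le0$ we have $\varphi(y)=0$, and the integrand is at least $K_1\varphi(x)v_-^{p-1}(y)|x-y|^{-N-sp}$. These pairs give the triple integral in \eqref{energy}.

Where $v(y)>0$, the integrand can be negative only if $\varphi(y)>0$, which forces $y\in B_2$. If $x\in B_4$, then by \eqref{a3} and \eqref{range} it is at least $-\gamma\eta^{-p}|x-y|^{p-sp-N}$. Since $s<1$, these pairs contribute at least $-\gamma\eta^{-p}|\{\varphi>0\}|$. If $x\notin B_4$, then
\[
\varphi(x)=0,\qquad v(x)-v(y)\le v(x)\le1+u_\pm(x),\qquad |x-y|\ge\tfrac13(1+|x|).
\]
These pairs contribute at least $-\gamma(1+F^\pm)\int\varphi\,dy$. Inserting the three bounds in \eqref{time}, using \eqref{Yphi}, and enlarging $\gamma_0$ gives \eqref{energy}.
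\end{proof}

\section{The Growth Lemma}\label{sec:growth}

The next lemma halves the bound \eqref{start}, provided that the values of $u$ on the other side of the level $1$ exert enough pull.

\begin{lemma}\label{lem:growth}
There are $\delta\in(0,1)$ and $\Gamma>1$, determined by the data, with the following property. Let $0<\tau\le\delta$, and let $u$ be a sub(super)-solution satisfying \eqref{start}. Suppose that $0\le D\in L^1(0,\tau)$ and that, for almost every $t\in(0,\tau)$,
\begin{equation}\label{pull}
\int_{\R^N}\frac{(u(y,t)-1)_\mp^{p-1}}{|x-y|^{N+sp}}\,dy\ge D(t)\quad\text{for all }x\in B_2 .
\end{equation}
If $\int_0^\tau D\,dt\ge\Gamma$ and $\int_0^\tau F^\pm\,dt\le1/\Gamma$, then
\[
\pm\big(u^q(\cdot,\tau)-1\big)\le\tfrac12\quad\text{in }B_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the moving level.} Put
\[
\Gamma:=\max\Big\{4\gamma_0^2,\frac{\gamma_0}{K_1}\Big\},\qquad P:=\frac\Gamma4F^\pm,\qquad R:=\frac D{\int_0^\tau D\,dt},\qquad \lambda_0(t):=1+\int_0^t(P-R)\,dt' .
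\]
Then $0\le\lambda_0\le\frac54$, $\lambda_0(0)=1$ and $\lambda_0(\tau)\le\frac14$. By the choice of $\Gamma$,
\begin{equation}\label{absorb}
\gamma_0F^\pm+\gamma_0R-P/\gamma_0\le K_1D .
\end{equation}
For $0\le\sigma\le\frac14$ define the open sets $A_\sigma(t)$ and the nonincreasing function $m$ by
\[
A_\sigma(t):=\big\{x\in B_{2-\sigma}:\ \pm(w(x,t)-1)>\lambda_0(t)+\sigma\big\},\qquad m(\sigma):=\sup_{0\le t\le\tau}|A_\sigma(t)| .
\]
It suffices to show that $m(\frac14)=0$. Indeed, the open set $A_{1/4}(\tau)$ is then empty, and $\lambda_0(\tau)+\frac14\le\frac12$.

\emph{Step 2: a differential inequality.} Let $0\le\sigma<\sigma+2\eta\le\frac14$, and suppose that $m:=m(\sigma)>0$. We apply Lemma~\ref{lem:energy} with
\[
\lambda:=\lambda_0+\sigma+\eta,\qquad \zeta(x):=\min\big\{1,\ (2-\sigma-\eta-|x|)_+/\eta\big\}.
\]
Then $\{\varphi(\cdot,t)>0\}=A_{\sigma+\eta}(t)$ has measure at most $m$. Also $Y(0)=0$, by \eqref{start} and $\lambda(0)\ge1$.

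Let $\varphi(x,t)>0$. We bound
\[
J(x,t):=\int_{\R^N}\frac{v_-^{p-1}(y,t)}{|x-y|^{N+sp}}\,dy
\]
from below in two ways. First, $\lambda\ge0$ implies $v_-\ge(u-1)_\mp$, so $J\ge D(t)$ by \eqref{pull}. Second, for $y\in B_{2-\sigma}\setminus A_\sigma(t)$ we have $\pm(w(y,t)-\ell)\le-\eta$. Since $\ell>0$ by \eqref{range}, both $\ell$ and $\ell\mp\eta$ lie in $[0,3]$, and \eqref{a1} gives
\[
v_-(y,t)\ge|\Phi(\ell\mp\eta)-\Phi(\ell)|\ge\eta^\kappa/\gamma .
\]
As $B_\eta(x)\subset B_{2-\sigma}$, it follows from \eqref{set} that
\[
J\ge\frac{\eta^{\kappa(p-1)}}\gamma\bigg(\int_{\R^N\setminus A_\sigma(t)}\frac{dy}{|x-y|^{N+sp}}-\int_{\R^N\setminus B_\eta(x)}\frac{dy}{|x-y|^{N+sp}}\bigg)\ge\frac{\eta^{\kappa(p-1)}}{\gamma\,m^{sp/N}}-\frac\gamma{\eta^p}.
\]
In \eqref{energy}, write $2K_1J=K_1J+K_1J$ and use one bound for each summand. By \eqref{absorb}, the first summand absorbs the first term on the right side. Using \eqref{Yphi} for the second, we find that for all $0\le t_1<t_2\le\tau$,
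\begin{equation}\label{ode}
Y(t_2)-Y(t_1)\le\int_{t_1}^{t_2}(H-\mu Y)\,dt,\qquad H:=\frac{\gamma\,m}{\eta^p},\quad \mu:=\frac{\eta^{\kappa(p-1)}}{\gamma\,m^{sp/N}} .
\end{equation}
Taking $t_1=0$ gives $Y\le H\delta$. We also have $Y\le H/\mu$. Indeed, if $Y(t_2)>H/\mu$, then \eqref{ode} fails when $t_1$ is the last time before $t_2$ at which $Y=H/\mu$. The geometric mean of the two bounds is $Y\le H\sqrt{\delta/\mu}$.

On $A_{\sigma+2\eta}(t)$ we have $\zeta=1$ and $\pm(w-\ell)>\eta$, so $g(w,\ell)\ge\eta^{1+\kappa}/\gamma$ by \eqref{a1}. Thus $|A_{\sigma+2\eta}(t)|\le\gamma\eta^{-1-\kappa}Y(t)$, and
\begin{equation}\label{step}
m(\sigma+2\eta)\le\gamma\sqrt\delta\,\eta^{-\beta}m(\sigma)^{1+\alpha},\qquad \alpha:=\frac{sp}{2N},\quad\beta:=(p+1)\Big(1+\frac\kappa2\Big).
\end{equation}
This holds trivially when $m(\sigma)=0$.

\emph{Step 3: iteration.} Let $m_j:=m\big(\frac14(1-2^{-j})\big)$ for $j\ge0$. With $\eta=2^{-j-4}$, \eqref{step} gives $m_{j+1}\le\gamma\sqrt\delta\,2^{j\beta}m_j^{1+\alpha}$. Fix $\delta\in(0,1)$ so small that $\gamma\sqrt\delta\,|B_2|^\alpha\le2^{-\beta/\alpha}$ for this $\gamma$. Since $m_0\le|B_2|$, induction gives $m_j\le|B_2|\,2^{-j\beta/\alpha}$. Hence $m(\frac14)=0$.
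\end{proof}

\section{Proof of Proposition \ref{pr:low}}\label{sec:low}

Take $\delta$ and $\Gamma$ from Lemma~\ref{lem:growth}. By \eqref{scale} we may assume that $\bar x=0$, $k=\rho=1$, $t_1=0$ and $t_2=\tau\le\delta$. For $x\in B_2$ we have $|x-y|\le2(1+|y|)$. Also $(z-1)_+^{p-1}\ge2^{1-p}z_+^{p-1}-1$ for all real $z$. Hence, for some $\gamma_1>1$ determined by the data,
\[
\int_{\R^N}\frac{(u(y,t)-1)_+^{p-1}}{|x-y|^{N+sp}}\,dy\ge2^{-N-sp}\int_{\R^N}\frac{(u(y,t)-1)_+^{p-1}}{(1+|y|)^{N+sp}}\,dy\ge\frac{F^+(t)}{\gamma_1}-\gamma_1 .
\]
Let $D$ be the positive part of the right side, and put $\bar C_1:=\gamma_1(\Gamma+\gamma_1)$. The hypotheses give $\int_0^\tau D\,dt\ge\Gamma$ and $\int_0^\tau F^-\,dt\le1/\Gamma$. Lemma~\ref{lem:growth} with the lower sign yields $u^q(\cdot,\tau)\ge\frac12$ in $B_1$. \qed

\section{Proof of Proposition \ref{pr:up}}\label{sec:up}

\emph{Step 1: a sub-solution with a known bound.} We claim that there is $\varepsilon>0$, determined by the data, with the following property. Let $Q:=\overline B_{4r}(x_1)\times[t_1-\delta k_1^{q-p+1}r^{sp},t_1]\subset\Omega_T$, where $k_1,r>0$. Then
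\begin{equation}\label{claim}
\max_Qu^q\le2k_1^q\ \text{ and }\ u^q(x_1,t_1)>\tfrac32k_1^q
\quad\Longrightarrow\quad
\I_r^+\big(x_1;t_1-\delta k_1^{q-p+1}r^{sp},t_1\big)>\varepsilon k_1^q .
\end{equation}
By \eqref{scale} we may take $k_1=r=1$ and $Q=\overline B_4\times[0,\delta]$. Let $x\in B_2$ and $0<a\le1$. Since $(z-1)_-^{p-1}\ge2^{1-p}-z^{p-1}$ for $z\ge0$, and $1+|y|\le4$ on $B_a(x)$,
\[
\int_{\R^N}\frac{(u(y,t)-1)_-^{p-1}}{|x-y|^{N+sp}}\,dy\ge\frac1{a^{N+sp}}\int_{B_a(x)}\big(2^{1-p}-u^{p-1}\big)dy\ge\frac{2^{1-p}|B_1|}{a^{sp}}-\Big(\frac4a\Big)^{N+sp}F^+(t).
\]
Let $D$ be the positive part of the right side. Fix $a$ so small that $2^{1-p}|B_1|a^{-sp}\delta\ge\Gamma+1$, and put $\varepsilon:=\min\{1/\Gamma,(a/4)^{N+sp}\}$. If $\int_0^\delta F^+dt\le\varepsilon$, then $\int_0^\delta D\,dt\ge\Gamma$, and Lemma~\ref{lem:growth} with the upper sign gives $u^q(0,\delta)\le\frac32$. This proves \eqref{claim}.

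\emph{Step 2: choice of the point.} In the proposition we may assume, by \eqref{scale}, that $(\bar x,\bar t)=(0,0)$ and $k=\rho=1$. On $\overline B_1\times[-1,0]$ put
\[
d(x,t):=\min\big\{1-|x|,\ (1+t)^{1/(sp)}\big\}.
\]
Let the continuous function $d^{N+sp}u^q$ attain its maximum at $(x_1,t_1)$. Write $d_1:=d(x_1,t_1)$ and $M:=u^q(x_1,t_1)$. Then
\begin{equation}\label{max}
1\le u^q(0,0)\le d_1^{N+sp}M,
\end{equation}
so $0<d_1\le1$ and $M\ge1$. Define $k_1$ by $k_1^q=\frac58M$. Since $q\le p-1$, we have $k_1^{q-p+1}\le\gamma$. Let $r:=c\,d_1$, with $c\in(0,1)$ to be chosen. In the cylinder $Q$ of Step~1,
\[
1-|x|\ge(1-4c)\,d_1,\qquad 1+t\ge(1-\gamma c^{sp})\,d_1^{sp}.
\]
So we can fix $c$, determined by the data, such that $Q\subset B_1\times(-1,0]$ and $d^{N+sp}\ge\frac45d_1^{N+sp}$ in $Q$. By maximality, $u^q\le\frac54M=2k_1^q$ in $Q$, while $u^q(x_1,t_1)=\frac85k_1^q>\frac32k_1^q$. Now \eqref{claim} and \eqref{centre} give
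\[
\tfrac58\,\varepsilon M\le\I_r^+(x_1;-1,0)\le\Big(\frac2{c\,d_1}\Big)^{N+sp}\I_1^+(0;-1,0).
\]
Together with \eqref{max}, this proves the proposition with $\bar C_2:=\frac8{5\varepsilon}(2/c)^{N+sp}$. \qed

\section{Proof of Theorem \ref{th}}\label{sec:main}

Define
\[
C_*:=\frac\delta2\,4^{\frac{q-p+1}q},\qquad r:=\Big(\frac{C_*}4\Big)^{\frac1{sp}},\qquad L:=\bar C_2\Big(\frac2r\Big)^{N+sp},
\]
\[
C_1:=(L\bar C_1^2)^{\frac1q},\qquad C_2=C_3:=(4L\bar C_1)^{\frac1q}.
\]
Note that $2C_*\le\delta$, $r<1$ and $L>1$. By \eqref{scale} we may assume that $(x_0,t_0)=(0,0)$ and $\rho=u(0,0)=1$. Write $\I^\pm(t_1,t_2):=\I_1^\pm(0;t_1,t_2)$. Since $u\ge0$ in $\Omega_T$, condition \eqref{tail} gives
\begin{equation}\label{neg}
\I^-(-4C_*,4C_*)\le\frac1{L\bar C_1^2}.
\end{equation}
Every cylinder used below lies in $\overline B_4\times[-2C_*,C_*]$, and hence in $\Omega_T$.

First take $k^q=4$, $\bar x=0$, $\rho=1$ and $[t_1,t_2]=[-2C_*,0]$ in Proposition~\ref{pr:low}. The interval has length $\delta k^{q-p+1}$, and the condition on $\I^-$ holds by \eqref{neg}. The conclusion $u^q(0,0)\ge2$ is false. Therefore
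\begin{equation}\label{past}
\I^+(-2C_*,0)<4\bar C_1,
\end{equation}
which gives the first inequality in \eqref{H2}.

Next let $(x,t)\in B_1\times[-C_*,0]$ be any point with $u(x,t)\ge1$. Apply Proposition~\ref{pr:up} at this point with $k=1$ and radius $r$. By \eqref{centre} and \eqref{past},
\[
u^q(x,t)\le L\,\I^+\big(t-\tfrac14C_*,t\big)\le4L\bar C_1 .
\]
This proves the first inequality in \eqref{H1}. At $(x,t)=(0,0)$ it also gives
\begin{equation}\label{mass}
\I^+\big(-\tfrac14C_*,0\big)\ge1/L,
\end{equation}
and hence the second inequality in \eqref{H2}.

Finally let $t\in[0,C_*]$. Take $k^q=1/(L\bar C_1)$, $\bar x=0$, $\rho=1$ and $[t_1,t_2]=[-\frac14C_*,t]$ in Proposition~\ref{pr:low}. Since $k\le1$ and $q\le p-1$, the interval has length at most $2C_*\le\delta k^{q-p+1}$. The two integral conditions follow from \eqref{mass} and \eqref{neg}. Thus $u^q(\cdot,t)\ge1/(2L\bar C_1)$ in $B_1$, which gives the second inequality in \eqref{H1}. \qed

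\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{BHSS} V.~B\"ogelein, A.~Heran, L.~Sch\"atzler and T.~Singer, Harnack's inequality for doubly nonlinear equations of slow diffusion type, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No.~215.

\bibitem{CCV} L.~Caffarelli, C.~H. Chan and A.~Vasseur, Regularity theory for parabolic nonlinear integral operators, \emph{J. Amer. Math. Soc.} 24 (2011), 849--869.

\bibitem{CDS} F.~M. Cassanello, F.~De Filippis and C.~Stanko, No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2611.39914 (2026).

\bibitem{CN} S.~Ciani and K.~Nakamura, Harnack estimates for the nonlocal Trudinger equation, arXiv:2607.17912 (2026).

\bibitem{Coz} M.~Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, \emph{J. Funct. Anal.} 272 (2017), 4762--4837.

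\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, New York, 2012.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{KW} M.~Kassmann and M.~Weidner, The parabolic Harnack inequality for nonlocal equations, \emph{Duke Math. J.} 173 (2024), 3413--3451.

\bibitem{Lia24} N.~Liao, On the modulus of continuity of solutions to nonlocal parabolic equations, \emph{J. Lond. Math. Soc. (2)} 110 (2024), e12985.

\bibitem{Lia26} N.~Liao, Nonlocal intrinsic Harnack estimates, arXiv:2609.17400 (2026).

\bibitem{Pra} H.~Prasad, Harnack inequality for parabolic fractional $p$-Laplace equations, arXiv:2609.15694 (2026).

\bibitem{SSY} M.~Savchenko, I.~Skrypnik and Y.~Yevgenieva, Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2610.23261 (2026).

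\bibitem{Sil} L.~Silvestre, On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion, \emph{Adv. Math.} 226 (2011), 2020--2039.

\bibitem{Tru} N.~S. Trudinger, Pointwise estimates and quasilinear parabolic equations, \emph{Comm. Pure Appl. Math.} 21 (1968), 205--226.

\end{thebibliography}

\end{document}
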